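\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\OR}{\ensuremath{\mathsf{OR}}}
\newcommand{\MAX}{\ensuremath{\mathsf{MAX}}}
\newcommand{\DKL}{D_{\mathsf{KL}}(p\|1-p)}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}

\title{A Short Proof of the Sharp Query Bounds\\ for Noisy \OR{} and \MAX{}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each query is answered wrongly with a known probability
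$p\in(0,1/2)$. Zhu, Wang, Ghaddar, Jiao and Wang proved that, for an error
probability $\delta=o(1)$, the optimal expected number of queries is
\[
(1\pm o(1))\frac{n\log\frac1\delta}{\DKL}
\]
both for the \OR{} of $n$ bits under noisy readings and for the \MAX{} of $n$
numbers under noisy comparisons. We give a short, self-contained proof. The
\OR{} of $n$ bits reduces, query for query, to the \MAX{} of $n+1$ numbers, so
only one lower bound and one algorithm are needed. The algorithm is a plain
knockout tournament, and its analysis is a geometric series. The resulting
bounds hold for every $n$, $p$ and $\delta$, and for fixed $p$ they differ by
$O(n)$.
\end{abstract}

\section{Introduction}
In the noisy query model of \citet{feige1994}, an algorithm learns about its
input through binary queries, and each response is flipped independently with
probability $p$. Queries may be repeated and chosen adaptively. The task is to
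evaluate a function of the input with error probability at most $\delta$, using
few queries.

Two basic examples are the \OR{} function, where a query reads one bit, and the
\MAX{} function, where a query compares two numbers. \citet{zhu2023ormax} found
the exact leading term of the expected query complexity of both. Their proof
uses two lower-bound constructions and two different algorithms, each built on
top of an earlier tournament algorithm. This paper derives their theorem from
one lower bound and one tournament.

\subsection{Main Contribution}
Let $Q_{\OR}(n,\delta)$ and $Q_{\MAX}(n,\delta)$ be the optimal worst-case
expected numbers of queries. We prove that, for all $n\ge1$, $p\in(0,1/2)$ and
$\delta\in(0,1)$,
\begin{equation}\label{eq:chain}
\frac{n\log\frac1{4\delta}}{\DKL}
\;\le\; Q_{\OR}(n,\delta)
\;\le\; Q_{\MAX}(n+1,\delta)
\;\le\; \frac{n\log\frac4\delta}{\DKL}+\frac{n}{1-2p}.
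\end{equation}
For fixed $p$ and $\delta=o(1)$ the two ends agree to first order, which is the
theorem of \citet{zhu2023ormax}. Two observations make the proof short.

The first gives the middle inequality. Encode bit $j$ as the number $+j$ or
$-j$. Comparing two such numbers is then the same as reading the bit with the
larger index. So the lower bound is needed only for \OR{}, and the algorithm
only for \MAX{}.

The second is that a knockout tournament already attains the sharp constant if
the matches of round $k$ are allowed error probability $\delta2^{-k}$. Such a
match costs about $(\log\frac1\delta+k\log2)/\DKL$ queries, and the average of
$k$ over all matches is at most $2$. The tournament used by
\citet{zhu2023ormax} allows error $\delta^{2(2k-1)}$ instead, which multiplies
$\log\frac1\delta$ by a factor rather than adding to it. They recover the lost
constant by first shrinking the input, with a filter for \OR{} and a randomly
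sampled pivot for \MAX{}. With the tolerance $\delta2^{-k}$ these stages
disappear, together with their Chernoff bounds and case distinctions. Our
algorithm is deterministic, and the only outside result we use is Jensen's
inequality.

\subsection{Related Work}
For the \OR{} function, the order $n\log\frac1\delta$ is due to
\citet{feige1994}. \citet{zhu2023optimal} determined the dependence on $p$ up
to an absolute constant, for both functions. The sharp constant of
\citet{zhu2023ormax} was extended to threshold functions by \citet{wang2024}
and \citet{gu2025}. The latter paper contains the simplest earlier route we
know to the upper bound for \OR{}: it examines the bits one at a time with an
asymmetric sequential test. That algorithm reads bits and does not address
\MAX{}. Our lower bound for \OR{} is the two-point argument of
\citet{zhu2023optimal,zhu2023ormax}, written out directly, including the step
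that is usually quoted as the inequality of \citet{bretagnolle1979}. We claim
no new idea there.

For the \MAX{} function, the only earlier proof of the sharp upper bound that
we know is that of \citet{zhu2023ormax}. The parts of our algorithm are all
old. Knockout tournaments for this problem go back to \citet{feige1994}. The
tolerance $\delta2^{-k}$ appears in the tournament of \citet{falahatgar2017},
and earlier in the median elimination algorithm of \citet{evendar2002}, in both
cases for bounds up to constant factors. \citet{zhong2022} combine knockout
tournaments with sequential tests in simulation-based selection. Our matches
are the sequential probability ratio test of \citet{wald1947}, used for noisy
comparisons by \citet{gu2023}. Finally, the \OR{} tournament in
\citet{zhu2023optimal,zhu2023ormax} already decides a match by reading one of
the two bits. What we add is that this rule comes from a total order, which
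gives an exact reduction, and that the tournament loses nothing in the leading
term.

\subsection{Paper Organization and Notation}
Section~\ref{sec:problem} defines the two problems, gives the reduction and
states the results. Sections~\ref{sec:or} and~\ref{sec:max} treat \OR{} and
\MAX{}. Section~\ref{sec:extension}, which the main theorem does not need, lets
$p$ depend on $n$. Appendix~\ref{app:lemma} proves Wald's identity.

Notation: Logarithms are natural, $[n]=\{1,\dots,n\}$, and asymptotic
statements refer to $n\to\infty$. We put
\[
\lambda\triangleq\log\frac{1-p}{p},\qquad
D\triangleq\DKL=(1-2p)\lambda .
\]

\section{Problem Formulation and Main Results}\label{sec:problem}
In both problems the response to the $t$th query is the true answer plus $Z_t$
modulo $2$, where $Z_1,Z_2,\dots$ are i.i.d.\ $\mathsf{Bern}(p)$. An algorithm
may use the earlier responses and private randomness to choose its next query,
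to stop, and to choose its output. Let $M$ be the number of queries it makes.
Its \emph{error} is the supremum over inputs of the probability of a wrong
output, and its \emph{cost} is the supremum over inputs of $\E[M]$. The
quantities $Q_{\OR}(n,\delta)$ and $Q_{\MAX}(n,\delta)$ are the infima of the
cost over algorithms with error at most $\delta$ on inputs of length $n$.

\subsection{Noisy \OR{} Problem}
The input is $\bx\in\{0,1\}^n$. A query is an index $j$, and its true answer is
$x_j$. The required output is $\OR(\bx)=\max_j x_j$.

\subsection{Noisy \MAX{} Problem}
The input is $\bx\in\mathbb{R}^n$. A query is a pair $(i,j)$ of distinct
indices, and its true answer is $\ind\{x_i<x_j\}$. The required output
$\MAX(\bx)$ is the index of the largest entry, and the smallest such index if
there are ties. The convention on ties does not affect the lower bound, which
uses only inputs with distinct entries.

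The two query models are related as follows.

\begin{lemma}[Reduction]\label{lem:reduction}
Any algorithm for the \MAX{} of $n+1$ numbers yields an algorithm for the \OR{}
of $n$ bits whose error and cost are no larger.
\end{lemma}

\begin{proof}
Given $\bx\in\{0,1\}^n$, consider the distinct numbers
\[
v_0=0,\qquad v_j=(2x_j-1)\,j\quad(j\in[n]).
\]
If $i<j$, then $|v_i|<|v_j|$, so $v_i<v_j$ exactly when $x_j=1$. Hence one
noisy reading of $x_j$ is a noisy response to the query $(i,j)$, and its
complement is a noisy response to $(j,i)$. Run the \MAX{} algorithm on
$(v_0,\dots,v_n)$ in this way, and output $0$ if and only if it returns the
index $0$. The output is right whenever the \MAX{} algorithm is right, because
$v_0$ is the largest entry exactly when all the bits are $0$.
\end{proof}

\subsection{Main Results}
The following theorems hold for every $p\in(0,1/2)$ and $\delta\in(0,1)$, with
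$n\ge1$ for \OR{} and $n\ge2$ for \MAX{}.

\begin{theorem}[Lower bound for \OR{}]\label{thm:or-lower}
An algorithm for the \OR{} of $n$ bits with cost $m$ has error at least
$\frac14\exp(-mD/n)$. Consequently,
$Q_{\OR}(n,\delta)\ge n\log\frac1{4\delta}\big/D$.
\end{theorem}

\begin{theorem}[Upper bound for \OR{}]\label{thm:or-upper}
There is an algorithm for the \OR{} of $n$ bits with error at most $\delta$ and
cost at most
\[
n\left(\frac{\log\frac4\delta}{D}+\frac1{1-2p}\right).
\]
\end{theorem}

\begin{theorem}[Lower bound for \MAX{}]\label{thm:max-lower}
An algorithm for the \MAX{} of $n$ numbers with cost $m$ has error at least
$\frac14\exp(-mD/(n-1))$. Consequently,
$Q_{\MAX}(n,\delta)\ge (n-1)\log\frac1{4\delta}\big/D$.
\end{theorem}

\begin{theorem}[Upper bound for \MAX{}]\label{thm:max-upper}
Algorithm~\ref{alg:max} computes the \MAX{} of $n$ numbers with error at most
$\delta$ and cost at most
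\[
(n-1)\left(\frac{\log\frac4\delta}{D}+\frac1{1-2p}\right).
\]
\end{theorem}

For fixed $p$ and $\delta=o(1)$, each of the four bounds on the cost equals
$(1\pm o(1))\,n\log\frac1\delta\big/D$, however fast or slowly $\delta$
vanishes.

\begin{remark}
In \citet[Theorem~II.3]{zhu2023ormax}, the error bound for \MAX{} is displayed
with $n$ in place of $n-1$, while the proof there gives $n-1$. The version with
$n$ is false: by Theorem~\ref{thm:max-upper} it would imply
$n\log\frac1{4\delta}\le(n-1)(\log\frac4\delta+\lambda)$, which fails for fixed
$n$ and small $\delta$. Their asymptotic theorem is unaffected.
\end{remark}

\section{Noisy \OR{} Problem}\label{sec:or}

\subsection{Lower Bound}
We show that, on the all-zero input, every bit must be read many times.

\begin{proof}[Proof of Theorem~\ref{thm:or-lower}]
Take an algorithm with cost $m<\infty$, error $\delta$ and output $\hat\mu$,
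and fix $j\in[n]$. Let $\P_0$ and $\P_j$ be the laws of its transcript (the
queries, the responses and the output) on the all-zero input and on the input
whose only $1$ is in position $j$. The transcript is almost surely finite under
both. Let $M_j$ be the number of readings of bit $j$, and let $S_j$ be the
number of these that return $0$ minus the number that return $1$.

The probability of a transcript is the product of a factor for the algorithm's
own choices, which does not depend on the input, and a factor $p$ or $1-p$ for
each response. The likelihood ratio of $\P_j$ to $\P_0$ is therefore
$L=e^{-\lambda S_j}$. The correct output is $0$ under $\P_0$ and $1$ under
$\P_j$, so
\begin{equation}\label{eq:min}
\E_0[\min(1,L)]\le \P_0(\hat\mu=1)+\E_0[L\,\ind\{\hat\mu=0\}]
=\P_0(\hat\mu=1)+\P_j(\hat\mu=0)\le2\delta .
\end{equation}
Also $\E_0[\max(1,L)]\le1+\E_0[L]=2$. Wald's identity (Lemma~\ref{lem:wald})
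gives $\E_0[S_j]=(1-2p)\E_0[M_j]$. By Jensen's inequality,
\[
-D\,\E_0[M_j]=\E_0[\log L]
=\E_0[\log\min(1,L)]+\E_0[\log\max(1,L)]\le\log(2\delta)+\log2 .
\]
Summing over $j$ yields $mD\ge D\,\E_0[M]\ge n\log\frac1{4\delta}$, which is
the claim.
\end{proof}

\subsection{Upper Bound}
\begin{proof}[Proof of Theorem~\ref{thm:or-upper}]
Apply Lemma~\ref{lem:reduction} to the algorithm of
Theorem~\ref{thm:max-upper} for $n+1$ numbers. That theorem is proved in
Section~\ref{sec:max-upper}, independently of this section.
\end{proof}

\section{Noisy \MAX{} Problem}\label{sec:max}

\subsection{Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:max-lower}]
Lemma~\ref{lem:reduction} turns the algorithm into one for the \OR{} of $n-1$
bits. Apply Theorem~\ref{thm:or-lower} to it.
\end{proof}

\subsection{Upper Bound}\label{sec:max-upper}
A \emph{match to lead $h$} between indices $i<j$ repeats the query $(i,j)$
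until one of the two possible responses has occurred $h$ more times than the
other. The winner is $j$ if the leading response is $1$, and $i$ otherwise. The
match is \emph{wrong} if the leading response is not the true answer.

\begin{lemma}\label{lem:match}
For every integer $h\ge1$, a match to lead $h$ makes at most $h/(1-2p)$ queries
in expectation and is wrong with probability at most $e^{-\lambda h}$.
\end{lemma}

\begin{proof}
Let $S_t$ be the number of correct responses minus the number of incorrect ones
among the first $t$. The match ends at the first time $T$ with $|S_T|=h$. By
Lemma~\ref{lem:wald}, $(1-2p)\E[\min(T,t)]=\E[S_{\min(T,t)}]\le h$ for all $t$.
Letting $t\to\infty$ gives the first claim.

Flipping every response is a bijection from the response sequences that end at
$+h$ to those that end at $-h$, and it multiplies the probability of each by
$(p/(1-p))^h=e^{-\lambda h}$. Thus
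$\P(S_T=-h)=e^{-\lambda h}\,\P(S_T=h)\le e^{-\lambda h}$.
\end{proof}

Algorithm~\ref{alg:max} is the knockout tournament whose matches in round $k$
are played to lead
\[
h_k\triangleq\left\lceil\frac{\log\frac1\delta+k\log2}{\lambda}\right\rceil .
\]

\begin{algorithm}[ht]
\caption{Knockout tournament for the noisy \MAX{} problem}\label{alg:max}
\textbf{Input}: Noisy comparisons of $x_1,\dots,x_n$, and the parameters
$\delta$ and $p$.\\
\textbf{Output}: Estimate of $\MAX(\bx)$.
\begin{algorithmic}[1]
\State Start with all the indices $1,\dots,n$.
\For{round $k=1,2,\dots$, until one index remains}
  \State Pair up the remaining indices, leaving one unpaired if their number is odd.
  \State In each pair, play a match to lead $h_k$ and discard the loser.
\EndFor
\State \Return the remaining index.
\end{algorithmic}
\end{algorithm}

The next two lemmas prove Theorem~\ref{thm:max-upper}.

\subsubsection{Error Analysis}
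Only the matches played by the maximum matter.

\begin{lemma}\label{lem:error}
Algorithm~\ref{alg:max} has error at most $\delta$.
\end{lemma}

\begin{proof}
Let $i^*=\MAX(\bx)$. We have $x_i<x_{i^*}$ for $i<i^*$ and $x_{i^*}\ge x_j$ for
$j>i^*$, so $i^*$ can lose only a wrong match. It plays at most one match per
round, and each match uses fresh noise. By Lemma~\ref{lem:match}, it is
discarded with probability at most
$\sum_{k\ge1}e^{-\lambda h_k}\le\sum_{k\ge1}\delta2^{-k}=\delta$.
\end{proof}

\subsubsection{Query Analysis}
Most matches are played in the first few rounds.

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:max} has cost at most
$(n-1)\big(\log\frac4\delta\big/D+1/(1-2p)\big)$.
\end{lemma}

\begin{proof}
Let $n_k$ be the number of matches in round $k$, which depends only on $n$ and
$k$. When $r$ indices remain, $r-1$ matches are still to be played. One round
later this number is $\lceil r/2\rceil-1\le(r-1)/2$. Hence
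\begin{equation}\label{eq:tail}
\sum_{\ell>k}n_\ell\le(n-1)2^{-k}\qquad(k\ge0).
\end{equation}
We have $\sum_k n_k=n-1$, and summing \eqref{eq:tail} over $k\ge0$ gives
$\sum_k kn_k\le2(n-1)$. By Lemma~\ref{lem:match}, on every input,
\[
\E[M]\le\sum_{k\ge1}\frac{n_kh_k}{1-2p}
\le\sum_{k\ge1}n_k\left(\frac{\log\frac1\delta+k\log2}{D}+\frac1{1-2p}\right)
\le(n-1)\left(\frac{\log\frac4\delta}{D}+\frac1{1-2p}\right).\qedhere
\]
\end{proof}

This completes the proof of the four theorems and of \eqref{eq:chain}.

\section{Extension to Varying $p$}\label{sec:extension}
We now let $p$ depend on $n$, still with $\delta=o(1)$. The right end of
\eqref{eq:chain} equals $n(\log\frac4\delta+\lambda)/D$. Both complexities are
therefore $(1\pm o(1))\,n\log\frac1\delta\big/D$ whenever
$\lambda=o(\log\frac1\delta)$. This covers two of the regimes considered in
\citet[Section~V]{zhu2023ormax}: $p\to1/2$, and $p\to0$ with
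$\log\frac1\delta\big/\log\frac1p\to\infty$. When that ratio stays bounded, the
rounding in $h_k$ matters, and the same arguments give the following.

\begin{theorem}\label{thm:small-p}
Let $b\ge1$ be a fixed integer, and suppose that $p^b=o(\delta)$ and
$\delta=o(p^{b-1})$. Then $Q_{\OR}(n,\delta)$ and $Q_{\MAX}(n,\delta)$ are both
$(b\pm o(1))\,n$.
\end{theorem}

\begin{proof}
The hypotheses force $p\to0$, so $e^{-\lambda}\sim p$. Hence
$\delta e^{\lambda(b-1)}\to0$ and $\delta e^{\lambda b}\to\infty$. By
Lemma~\ref{lem:reduction}, it suffices to prove the lower bound for \OR{} and
the upper bound for \MAX{}.

For the lower bound, use the notation of Section~\ref{sec:or}. On the event
$\{M_j<b\}$ we have $\min(1,L)\ge e^{-\lambda(b-1)}$. So \eqref{eq:min} gives
$\P_0(M_j<b)\le2\delta e^{\lambda(b-1)}=o(1)$, uniformly in $j$. Thus
$\E_0[M]\ge(1-o(1))\,bn$.

For the upper bound, put $K=\lfloor\log_2(\delta e^{\lambda b})\rfloor$, which
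tends to infinity. Then $\log\frac1\delta\le\lambda b-K\log2$. Once
$\lambda\ge\log2$, it follows that $h_k\le b+\max(k-K,0)$. Summing
\eqref{eq:tail} over $k\ge K$ gives
$\sum_kn_k\max(k-K,0)\le(n-1)2^{1-K}$. So Algorithm~\ref{alg:max} has cost at
most $(n-1)(b+2^{1-K})/(1-2p)=(b+o(1))\,n$.
\end{proof}

The case $b=1$ contains the third regime of \citet{zhu2023ormax}, where
$\log\frac1\delta\big/\log\frac1p\to0$. They leave open the constant when this
ratio is $\Theta(1)$. If it tends to a non-integer $c$,
Theorem~\ref{thm:small-p} shows that the constant is $\lceil c\rceil$, so their
upper bound is tight in that case. We do not determine the constant when
$\delta=\Theta(p^b)$ for an integer $b\ge1$; there \eqref{eq:chain} places it
between $b$ and $b+1$.

\appendices
\section{A Useful Lemma}\label{app:lemma}

\begin{lemma}[Wald's identity \citep{wald1947}]\label{lem:wald}
Suppose that some of an algorithm's queries are marked, and that each mark is
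decided before the response to that query is seen. Let $N$ be the number of
marked queries, and let $S$ be the number of correct responses to them minus
the number of incorrect ones. If $\E[N]<\infty$, then $\E[S]=(1-2p)\E[N]$.
\end{lemma}

\begin{proof}
Let $I_t$ be the indicator that a $t$th query is made and marked. Then
$N=\sum_tI_t$ and $S=\sum_tI_t(1-2Z_t)$. Since $I_t$ is independent of $Z_t$,
the $t$th term of $S$ has mean $(1-2p)\E[I_t]$. The absolute values of the
terms sum to the integrable variable $N$, so we may take expectations term by
term.
\end{proof}

\end{document}
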